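# Reversal of the waveback sets the sharp limit for sub-threshold termination of activity in excitable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform current too weak to excite a resting medium can still extinguish spiral waves and spatiotemporal chaos. We prove this from the reaction-diffusion equation, for membranes with an N-shaped outward current and arbitrary inactivating inward currents. Above an equal-area (Maxwell) current, which always lies below threshold, the waveback reverses. Activity in any dimension is then terminated in a time set, to leading order, by the passive properties of the tissue. Neither this current nor this leading term can be improved within the class. Close to threshold, one fixed stimulus terminates every self-sustained state, even in media with obstacles and irregular conductivity.

---

Excitable media, from catalytic surfaces to heart muscle, can sustain rotating spiral waves and the turbulence that follows their breakup [1]. In the heart these patterns underlie tachycardia and fibrillation [2], and much effort has gone into removing them with weak signals [3]. Osipov and Collins showed that small impulses can destroy a wave by making its front and back move at different speeds [4]. Sridhar and Sinha [5] found in simulations of the Luo-Rudy model [6] that a uniform *sub-threshold* current does this too. They estimated the required duration as

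$$\tau_{min}=\frac{\lambda-l}{c_f-c_b},\tag{1}$$

where $\lambda$ is the wavelength, $l$ is the width of the excited region, and $c_f$, $c_b$ are the wavefront and waveback velocities during the stimulus.

Since then, spirals have been removed by sub-threshold illumination [7], by sustained optogenetic depolarization [8], and by designed or optimized stimuli [9,10]. These results rest on experiment, simulation or kinematic reasoning. Rigorous results exist for other forms of control, such as feedback [11], but we know of none for a uniform sub-threshold current. Equation (1) presumes a regular wave train, takes its velocities from measurement, and assumes that a collision of front and back ends the activity. It does not say which currents and durations are certain to work.

In this paper we answer that question for a broad class of ionic models. We derive a strength-duration relation for irregular patterns in any dimension, with no assumption on the speed or survival of wavefronts. We show that its minimum current and leading coefficient are the best possible for the class. We then remove the remaining conditions on the pattern and the geometry, at the cost of working close to threshold.

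With unit capacitance, and the potential $V$ measured from rest, the medium obeys

$$\partial_tV=\nabla\!\cdot\!(D\nabla V)-K(V)+J+I(t),\tag{2}$$

with no-flux or periodic boundaries. The stimulus $I(t)$ is uniform in space. Unless stated otherwise, it equals a constant $I$ for $0<t<\tau$ and vanishes afterwards.

The outward current $K$ is smooth, with $K(0)=0$ and $K>0$ on $(0,E]$, where $E$ is the reversal potential of the inward currents. It is N-shaped, as inward rectification makes it in cardiac cells [6,12]. That is, $K'>0$ on $[0,V_1)$ and $(V_2,E]$, while $K'<0$ on $(V_1,V_2)$. We also take $K''(V_1)<0$ and $K(E)>K(V_1)$.

Of the inward current $J$ we assume only that

$$0\le J\le hP(V),\qquad 0\le h\le1,\qquad \partial_th\le-\beta h\ \text{ wherever } V\ge V_h .\tag{3}$$

Here $\beta>0$, and $P\ge 0$ is Lipschitz and vanishes outside $(V_m,E)$. The thresholds satisfy $0<V_h<V_m$ and $V_1<V_m<V_2$. Thus $J$ needs $V>V_m$ to flow, and it inactivates above $V_h$, as in reduced models of the sodium current [13]. There may be any number of further gates, with any kinetics, and they may differ from cell to cell.

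We consider states with $0\le V\le E$, a range that is preserved when $0\le I(t)\le K(E)$. Activity is *terminated* if $J$ vanishes everywhere after a finite time and $V\to0$ uniformly. This happens whenever $\sup_xV<V_m$ at some instant after the stimulus, since $V$ then stays below a solution of $\dot y=-K(y)$. Our proofs use the comparison principle for scalar parabolic equations, in which lower barriers may have convex corners and upper barriers concave ones.

Set $I_{th}=K(V_1)$ and $I_f=K(V_2)$. Under a constant current $I<I_{th}$, a resting cell never reaches $V_1$, whereas for $I>I_{th}$ it crosses $V_m$. So $I_{th}$ is the threshold current, and any $I<I_{th}$ is sub-threshold however long it lasts.

For $I_f<I<I_{th}$, the function $f=I-K$ has three zeros,

$$V_r<V_1<V_u<V_2<V_p .$$

The *passive* equation $\partial_tV=D\nabla^2V+f(V)$ is then bistable. It has a decreasing planar front from $V_p$ to $V_r$, whose speed $c_I$ is unique and has the sign of $\int_{V_r}^{V_p}f\,dV$ [14]. This integral is negative near $I_f$ and positive near $I_{th}$, and its derivative in $I$ is $V_p-V_r>0$. It therefore vanishes at exactly one current $I_M\in(I_f,I_{th})$, given by the equal-area rule

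$$\int_{V_r}^{V_p}\,[I_M-K(V)]\,dV=0.\tag{4}$$

For $I>I_M$, depolarized tissue advances into resting tissue without any inward current. The waveback then runs backwards, which leads to our first result.

**Theorem 1.** *Let $D$ be constant, and let the medium be a convex domain or a periodic box in $d$ dimensions. Let $I_M<I<I_{th}$ and $0<c<c_I$. There are $r$ and $\tau_0$, independent of the domain and the initial state, with the following property. Call $x_0$ an excited center if initially $V\ge V_2$ at all points of the medium within distance $r$ of $x_0$. If every point is within distance $R$ of an excited center, then every pulse with*

$$\tau\ge R/c+\tau_0\tag{5}$$

*terminates all activity.*

We begin with the part of the argument that concerns single cells. It shows that a fully depolarized medium becomes coherent and cannot re-excite itself on release.

**Lemma 1.** *Let $I_f<I<I_{th}$ and $b>V_u$. There is a $\tau_1$, independent of the medium, such that if $V\ge b$ everywhere at time $t_1$, every $\tau\ge t_1+\tau_1$ terminates the activity.*

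*Proof.* We may take $b<V_p$. As $J\ge0$, $V$ lies above the solution of $\dot v_-=f(v_-)$ with $v_-(t_1)=b$, which increases to $V_p$. After a fixed delay, at time $t_2$, we have $v_-\ge V_h$, and from then on $h\le e^{-\beta(t-t_2)}$ everywhere. Hence $V$ lies below the solution of

$$\dot v_+=f(v_+)+P(v_+)e^{-\beta(t-t_2)},\qquad v_+(t_2)=E .$$

This also tends to $V_p$, because $K'>0$ on $[V_p,E]$. For any $\eta>0$, we therefore have $|V-V_p|\le\eta$ and $h\le\eta$ at time $\tau$, once $\tau-t_1$ is large enough.

Now let $\dot y=-K(y)$ with $y(\tau)=V_p$, and let $t_3$ be the time at which $y=(V_h+V_m)/2$. Define $y_\pm$ by

$$\dot y_-=-K(y_-),\qquad \dot y_+=-K(y_+)+\eta P(y_+),\qquad y_\pm(\tau)=V_p\pm\eta .$$

For small $\eta$, both stay within $(V_m-V_h)/4$ of $y$ on $[\tau,t_3]$. On this interval $V\ge y_->V_h$. So $h\le\eta$ persists, and $V\le y_+$. At $t_3$ this gives $\sup V<V_m$. ∎

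To follow the waveback in space, we use profiles of the kind introduced by Aronson and Weinberger [15]. They solve

$$D\psi''+c\psi'+f(\psi)=0.\tag{6}$$

**Lemma 2.** *Let $I_f<I<I_{th}$.*

*(i) If $c<c_I$ and $b<V_p$ is close to $V_p$, a solution of (6) leaves $b$ with zero slope and decreases to $0$ over a finite length.*

*(ii) If $c>c_I$ and $a>V_r$ is close to $V_r$, a solution decreases from $E$ to $a$ over a finite length and arrives with zero slope.*

*Proof.* The slope $p=-\psi'$ obeys $D\,dp/d\psi=c-f/p$. For $c<c_I$, the separatrix leaving the saddle $(V_p,0)$ starts above the orbit of the front. It cannot cross that orbit as $\psi$ decreases, since at a crossing it would have the smaller $dp/d\psi$. It cannot end at $(V_r,0)$ either, because the front speed is unique. Below $V_r$ we have $f>0$, which keeps $p$ away from zero. The separatrix thus reaches $\psi=0$ with $p>0$, and so does the orbit from $(b,0)$ when $b$ is near $V_p$. Part (ii) is the same argument after reversing the signs of $\psi$ and of the coordinate. ∎

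*Proof of Theorem 1.* Choose $c'\in(c,c_I)$. Take $\psi$ from Lemma 2(i) with speed $c'$, height $b>V_2$ and length $\ell$, and extend it by $b$ on the left and $0$ on the right. For $\rho>D(d-1)/(c'-c)$, set

$$\Psi(x,t)=\psi(|x|-\rho-ct).$$

On its sloping part,

$$\partial_t\Psi-D\nabla^2\Psi-f(\Psi)=\Big[c'-c-\frac{D(d-1)}{|x|}\Big]\psi'\le0 .$$

Since $f(b)>0$ and $f(0)>0$, $\Psi$ is a lower barrier for the passive equation.

Let $w$ solve the passive equation in all space, starting from $V_2$ for $|x|<r$ and from $0$ elsewhere. The uniform solution starting at $V_2$ exceeds $b$ at some time $T$, and $w(\cdot,T)$ approaches it locally uniformly as $r\to\infty$. We can therefore fix $r$ so that $w(\cdot,T)\ge\Psi(\cdot,0)$. It follows that $w(x,T+t)\ge b$ for $|x|\le ct$.

The function $w$ is radially non-increasing. If $x_0$ is an excited center, convexity makes the outward normal derivative of $w(x-x_0,t)$ non-positive on the boundary. As $J\ge0$, we obtain $V(x,t)\ge w(x-x_0,t)$ during the pulse. A periodic box is treated by unfolding it. Thus $V\ge b$ everywhere at time $T+R/c$, and Lemma 1 gives (5) with $\tau_0=T+\tau_1$. ∎

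For a regular wave train, $R\simeq(\lambda-l)/2$. The leading term of (5) then tends, as $c\to c_I$, to Eq. (1) with $c_b=-c_I$ and with $c_f$ replaced by its guaranteed value $c_I$. The theorem can be applied from any instant of the pulse, so ground covered by faster fronts can be deducted from $R$.

The relation is explicit for a cubic current,

$$K=I_M+k(V-V_0)\big[(V-V_0)^2-\Delta^2\big],$$

with $I_M=kV_0(V_0^2-\Delta^2)$ and $V_0>2\Delta/\sqrt3$. The standard cubic front speed is $c_I=3\sqrt{kD/2}\,(V_0-V_u)$. Also $I-I_M<k\Delta^2(V_0-V_u)$ when $I>I_M$. Termination is therefore certain if

$$(I-I_M)(\tau-\tau_0)\ge\frac{\Delta^2}{3}\sqrt{\frac{2k}{D}}\;R ,\tag{7}$$

where $\tau_0$ depends on $I$ but not on $R$.

We next show that no better guarantee follows from (3).

**Theorem 2.** *Suppose $V_h>V_1$, and fix $r$.*

*(i) If $0<I<I_M$, there is an inward current obeying (3), and a state on a ring with an excited center, that no duration $\tau$ terminates.*

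*(ii) If $I_M<I<I_{th}$ and $c>c_I$, there are a function $P$ and a constant $C$ with the following property. For every large $R$, some inward current obeying (3) sustains a state on a ring that meets the hypothesis of Theorem 1 and survives every pulse with $\tau\le R/c-C$.*

*Proof.* In case (i) we may assume $I>I_f$, since the upper barrier below also serves for smaller currents. In that case choose $c\in(c_I,0)$. In both cases put $s=|c|$, and let $\xi=x-st$ modulo the ring length $\lambda$. Take

$$J=G\,h\,\chi(\xi)\,(V-V_m)_+(E-V)_+,\qquad \partial_th=\beta\,[h_\infty(V)-h].$$

Here $h_\infty$ falls linearly from $1$ at $V_1$ to $0$ at $V_h$, and is constant outside this range. The smooth window $\chi\in[0,1]$ equals $1$ on $[-2,-1]$ and vanishes outside $(-3,0)$. It can be regarded as an extra gate driven by a phase variable in each cell. We start from $h=1$ and fix $G$ later.

Let $U$ be the profile of Lemma 2(ii), with $a<V_1$. Place it so that it falls from $E$ at $-\ell$ to $a$ at $0$, and extend it by constants. For $0\le\xi\le\lambda$ define

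$$W=\max\{U(\xi-\ell),\,U(Y(t)-\xi)\},\qquad Y(t)=Y_0-(s+c)t,$$

with $\lambda=Y_0+\ell+2r+3$. While $Y\ge\ell$, this is a valley of level $a$ between two disjoint flanks.

The residual $\partial_tW-D\partial_x^2W-f(W)$ is $(c-s)U'\ge0$ on the falling flank and zero on the rising flank. It is positive on the flat parts. The window lies where $W=E$, and $J$ vanishes at $V=E$. So $W$ is an upper barrier for every $G$. We take $V=W$ at $t=0$.

In case (i), $Y$ is constant. With $Y_0=\ell+1$, the bound

$$V\le a\quad\text{for }\ \ell\le\xi\le\ell+1\tag{8}$$

holds during the pulse and forever after it.

In case (ii), $Y=Y_0-2ct$ during the pulse. Choose a ramp $Z$, of fixed length $\ell_1$, that leaves $a$ with zero slope and rises to $E$ so gently that $DZ''+sZ'\le\min_{[a,E]}K$. At time $\tau$, replace the rising flank by this ramp, placed on $[Y(\tau)-\ell_1,Y(\tau)]$ and followed by $E$. The new barrier lies above the old one, is stationary in $\xi$, and is valid at zero current. Hence (8) holds forever if $Y(\tau)\ge\ell+1+\ell_1$. Every point of the initial state is within $R=(Y_0+\ell)/2+r$ of an excited center, so this condition reads $\tau\le R/c-C$.

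Each cell spends a time $1/s$ in the segment (8), where $h_\infty=1$. It then crosses the falling flank and the window within a time $(\ell+3)/s$. Inside the window, therefore,

$$h\ge h_0=(1-e^{-\beta/s})\,e^{-\beta(\ell+3)/s}.$$

This also holds for cells that start partway along the route with $h=1$. The constant $h_0$ does not depend on $G$, $\lambda$ or $\tau$.

Finally, fix $V'\in(V_m,E)$. Take a bump $\Phi(\xi)$, twice differentiable on its support, whose maximum lies in $(V',E)$ and which is uniformly convex wherever $0<\Phi\le V'$. Compress it horizontally until its support lies in $[-2,-1]$ and $D\Phi''+s\Phi'\ge K(\Phi)$ wherever $\Phi\le V'$. On the rest of the bump, $(\Phi-V_m)(E-\Phi)$ has a positive lower bound. For large $G$ we thus have

$$D\Phi''+s\Phi'-K(\Phi)+Gh_0(\Phi-V_m)_+(E-\Phi)\ge0$$

throughout. So $\Phi$ is a lower barrier for any $I(t)\ge0$, and $\max V>V_m$ at all times. ∎

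Theorems 1 and 2 determine the model-independent strength-duration curve. The coefficient of $R$ is $1/c_I$ above the Maxwell current, and below that current no duration is safe.

Theorem 1 still asks for an excited region of radius $r$ and a uniform convex medium. We now drop both conditions. Let $\Omega$ be a bounded connected Lipschitz domain, possibly with holes, and let $D(x)$ be a measurable, symmetric, uniformly elliptic tensor. Let $S_t$ be the no-flux diffusion semigroup, with kernel $p_t$. Distances $\varrho$ and balls $B$ are measured inside $\Omega$.

Fix a rise time $t_0\ge V_1/[K(E)-I_{th}]$ and use it as the unit of time. There is a constant $C_0$ such that

$$\begin{gathered}C_0^{-1}e^{-C_0\varrho(x,y)^2/t}\le|B(x,\sqrt t)|\,p_t(x,y)\le C_0\,e^{-\varrho(x,y)^2/(C_0t)},\\ |B(x,r')|\le C_0\,(r'/r)^2\,|B(x,r)|\quad(1\le r\le r').\end{gathered}\tag{9}$$

The first line is the known Gaussian estimate [16,17]. The second holds in any bounded domain of this kind, because $|B(x,1)|$ is bounded below. For rectangles, and for slabs of fixed thickness, reflection in the walls and Ref. [16] show that $C_0$ is independent of the lateral size.

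**Theorem 3.** *There are $I_*<I_{th}$ and $T$, depending only on the membrane, $t_0$ and $C_0$, such that the following holds. For each $I\in(I_*,I_{th})$ there are $T_0$ and $\tau_1$, with the same dependence, for which the time $\Theta=(1+\operatorname{diam}\Omega)\,T+\tau_1$ has two properties.*

*(a) Let $z(t)=V_r\min(t,1)$, and apply $I(t)=\dot z+K(z)$ for a duration $\tau\ge1+\Theta$. This terminates every state that would not die out by itself.*

*(b) Apply a rectangular pulse of height $I$ to any state. The durations $\tau\ge T_0$ that fail all lie in one interval of length $\Theta$.*

The stimulus in (a) is a charging phase followed by the constant current $I$. It is sub-threshold in the sense of Ref. [5], since a resting cell follows $z$ and never exceeds $V_r$. Its peak is at most $I+V_1/t_0$.

We use three consequences of (9), whose lower bound also implies volume doubling.

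- **(A)** $S_t1_{B(x,r)}(x)\ge1-\gamma(r/\sqrt t)$, where $\gamma$ decreases to zero. This follows by summing the upper bound over dyadic shells.
- **(B)** If $1\le r\le\sqrt t$, then $S_t1_{B(x,r)}\ge\kappa r^2/t$ on $B(x,2\sqrt t)$, with $\kappa=e^{-9C_0}/(9C_0^2)$. This follows from the lower bound and the volume bound.
- **(C)** If $0\le u\le E$ and $S_1u(x)\ge m>0$, then $S_1u\ge m'$ on $B(x,1)$, where $m'>0$ depends only on $m$, $E$ and $C_0$. Indeed, by (A), a ball of fixed radius contributes at least $m/2$ to $S_1u(x)$. On that ball, the kernels centered at points of $B(x,1)$ are comparable.

At threshold, the passive source $f_0(u)=I_{th}-K(V_1+u)$ satisfies $f_0(u)\ge qu^2$ for small $u\ge0$, with $q>0$. The next lemma is a version of the Fujita, or hair-trigger, effect [15,18]. We prove it because we need constants that are uniform in the medium.

**Lemma 3.** *Let $\mu>0$ be small enough that $f_0(u)\ge qu^2$ on $[0,10\mu]$ and $q\kappa^2\mu\le1$. There is a $T=T(\mu,q,C_0)$ such that the solution of $\partial_tw=\nabla\!\cdot\!(D\nabla w)+f_0(w)$ starting from $\mu1_{B(x,1)}$ satisfies $w(\cdot,T)\ge2\mu$ on $B(x,2)$.*

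*Proof.* A solution $\underline w$ of the diffusion equation with source $\sigma$ is a lower barrier provided $\sigma\le q\underline w^2$ and $0\le\underline w\le10\mu$.

First start $\underline w$ from $\mu1_{B(x,1)}$, with $\sigma(t)=q(\kappa\mu/t)^21_{B(x,\sqrt t)}$ for $t\ge1$ and no source before. Property (B) gives $\sigma\le q\underline w^2$, and $\underline w\le\mu+q\kappa^2\mu^2\le2\mu$. Applying (B) to the source emitted between times $1$ and $t/2$ gives

$$w(\cdot,t)\ge\varepsilon_0:=q\kappa^3\mu^2\,\frac{\ln(t/2)}{t}\quad\text{on }B(x,\sqrt t).$$

Next suppose that $w\ge\varepsilon$ on $B(x,r)$ at some instant, with $\varepsilon\le2\mu$. Choose $n$ with $\gamma(n)\le1/2$, and put $\theta=16/(q\varepsilon)$. Restart $\underline w$ from $\varepsilon1_{B(x,r)}$, with source

$$\sigma=\tfrac14q\varepsilon^2\,1_{B(x,\,r-n\sqrt\theta)} .$$

For a time $\theta$, property (A) gives $\underline w\ge\varepsilon/2$ on the support of $\sigma$, while $\underline w\le5\varepsilon$ everywhere. At the end of this time, (A) gives $\underline w\ge q\varepsilon^2\theta/8=2\varepsilon$ on $B(x,r-2n\sqrt\theta)$.

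The level has doubled, at a cost $8n/\sqrt{q\varepsilon}$ in radius. Repeating this from $\varepsilon_0$ until the level reaches $2\mu$ costs less than $28n/\sqrt{q\varepsilon_0}$ in total. Since $\varepsilon_0t\to\infty$, this is smaller than $\sqrt t-2$ for large $t$. ∎

*Proof of Theorem 3.* Let $z(t)<V_1$ be the response of a resting cell to the stimulus in use. Let $\Lambda$ be the sum of the Lipschitz constants of $K$ and $P$. Then $u=V-z\ge0$, and because $P(z)=0$,

$$-\Lambda u\le\partial_tu-\nabla\!\cdot\!(D\nabla u)\le\Lambda u.\tag{10}$$

Suppose $V(x,t_1)\ge V_m$ at some $t_1\ge1$. The upper inequality gives

$$[S_1u(\cdot,t_1-1)](x)\ge m:=e^{-\Lambda}(V_m-V_1).$$

Property (C) and the lower inequality then give $u(\cdot,t_1)\ge\mu:=e^{-\Lambda}m'$ on $B(x,1)$.

The same conclusion holds in case (a), with $t_1=1$. A state that does not die out by itself must, if left unstimulated, have $V\ge V_m$ at some point $x$ at time $1$. The upper inequality with $z=0$ gives $[S_1V(\cdot,0)](x)\ge m$. We then apply (C) and the lower inequality to the stimulated solution, which has the same initial data.

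Decrease $\mu$ until $\mu<V_1$ and Lemma 3 applies, and take $T$ from that lemma. Choose $\delta>0$ with $\delta(1+T)e^{\Lambda T}\le\mu$. Choose $I_*>I_f$ so that for $I_*<I<I_{th}$,

$$I_{th}-I\le\delta,\qquad V_r>V_1-\delta,\qquad V_u<V_1+\mu .$$

In case (b), choose $T_0\ge1$ so that $z\ge V_1-\delta$ from $T_0$ onwards. Let $t_1$ be the first time from $T_0$ onwards at which $\max V\ge V_m$ when the current is left on. Every $\tau\in[T_0,t_1)$ succeeds, since then $\max V<V_m$ at release. If there is no such time, we are done.

In both cases we now have

$$V-V_1\ge\mu1_{B(x,1)}-\delta\tag{11}$$

at time $t_1$. Measure $t$ from this instant and take $w$ from Lemma 3. Then $w-\delta(1+t)e^{\Lambda t}$ is a lower barrier for $V-V_1$. After a time $T$, therefore, $V-V_1\ge\mu$ on $B(x,2)$. Also $V\ge z\ge V_1-\delta$ everywhere.

Thus (11) now holds with any point of $B(x,1)$ as its center. Repeating the step enlarges the radius by one in each time $T$. Within a time $(1+\operatorname{diam}\Omega)T$ we have $V\ge V_1+\mu>V_u$ throughout the medium. By Lemma 1, every $\tau\ge t_1+\Theta$ succeeds. ∎

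The mechanism tolerates gated outward currents of moderate size. Suppose the outward current varies arbitrarily between $K_-(V)$ and $K(V)$, where $K_-$ is Lipschitz, positive on $(0,E]$, and satisfies $K_-(E)>I$. The pulse is sub-threshold if $I<\max_{[0,V_m]}K_-$. All lower barriers in Theorem 1 are unchanged. In Lemma 1, the limit of $v_+$ is now at most $V_p^+$, the largest root of $K_-=I$. The release argument, and with it Theorem 1, remains valid whenever

$$\int_{V_m}^{V_p^+}\frac{dV}{K_-(V)}<\int_{V_h}^{V_p}\frac{dV}{K(V)} .\tag{12}$$

This says that the last cell falls below $V_m$ before the first one can recover.

These results are guarantees over a class of membranes, and a particular membrane may be silenced by a weaker or shorter pulse. The simulations of Ref. [5] show termination with a waveback that slows but does not reverse. They use an enlarged delayed rectifier and finite activation kinetics, and we do not claim that our hypotheses cover that parameter set. The inward current in Theorem 2 is artificial. Its role is to show that any guarantee below $I_M$ must use more information than (3). The interval $(I_*,I_{th})$ in Theorem 3 has not been optimized and may be narrow.

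Within these limits, sub-threshold termination needs no knowledge of the spiral cores, the phase of the waves, or the detailed channel kinetics. In a uniform medium, the minimum current is fixed by an equal-area rule on the single-cell outward current. The duration is fixed, to leading order, by the distance that the reversed waveback must travel. Since the same stimulus never fires resting tissue, it can be repeated without restarting activity in a medium that has returned to rest.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] R. A. Gray, A. M. Pertsov and J. Jalife, Nature **392**, 75 (1998).

[3] S. Sinha and S. Sridhar, arXiv:0710.2265.

[4] G. V. Osipov and J. J. Collins, Phys. Rev. E **60**, 54 (1999).

[5] S. Sridhar and S. Sinha, arXiv:1005.5032.

[6] C. H. Luo and Y. Rudy, Circ. Res. **68**, 1501 (1991).

[7] S. Hussaini *et al.*, eLife **10**, e59954 (2021).

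[8] T. Bruegmann *et al.*, J. Clin. Invest. **126**, 3894 (2016); P. Sasse, M. Funken, T. Beiert and T. Bruegmann, Front. Physiol. **10**, 675 (2019); N. Roshan *et al.*, arXiv:2612.09864.

[9] N. DeTal, A. Kaboudian and F. H. Fenton, Proc. Natl. Acad. Sci. USA **119**, e2117568119 (2022).

[10] A. Garzón and R. O. Grigoriev, Phys. Rev. E **110**, 014407 (2024).

[11] T. Berger, T. Breiten, M. Puche and T. Reis, arXiv:1912.01847.

[12] D. C. Gadsby and P. F. Cranefield, J. Gen. Physiol. **70**, 725 (1977).

[13] V. N. Biktashev, Phys. Rev. Lett. **89**, 168102 (2002).

[14] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[15] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[16] D. G. Aronson, Bull. Amer. Math. Soc. **73**, 890 (1967).

[17] P. Gyrya and L. Saloff-Coste, Astérisque **336** (2011).

[18] H. Fujita, J. Fac. Sci. Univ. Tokyo Sect. I **13**, 109 (1966); K. Hayakawa, Proc. Japan Acad. **49**, 503 (1973); Q. S. Zhang, Duke Math. J. **97**, 515 (1999).
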